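\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\lat}{\mathfrak{L}}
\newcommand{\comp}{\vartriangleleft}
\newcommand{\compflip}{\vartriangleright}
\newcommand{\rej}{\mathord{\sim}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}

\title{Fundamental modal logic, functionally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holliday proved that fundamental modal logic is sound and complete with respect to an elementary class of structures $(X,\comp,R)$ in which one accessibility relation $R$ interprets both $\Box$ and $\Diamond$. We give a short, self-contained proof in which $R$ is a \emph{function}: it sends a filter-ideal pair to the preimage of the filter under $\Box$ and the preimage of the ideal under $\Diamond$. The modal cases of the truth lemma then hold by definition, and each of the two frame conditions on $R$ reduces to the fact that an image meets a set just when the original meets its preimage. As a by-product, the logic is complete for frames in which every state has exactly one successor. The same argument yields all four of Holliday's representation theorems for lattices with $\neg$, $\Box$, and $\Diamond$.
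\end{abstract}

\section{Introduction}\label{Intro}

In the canonical model of a classical modal logic, a world typically needs many successors, and the heart of a completeness proof is to show that enough of them exist. The reason is that a world must decide every formula. When states may be partial, one successor can do the work of many, as Holliday \cite{Holliday2014} showed for the possibility semantics of classical modal logic. Here we apply this idea in a non-classical setting, where $\Box$ and $\Diamond$ are not interdefinable, so that the one successor has to serve both.

Our subject is \emph{fundamental modal logic} \cite{Holliday2024}, which adds $\Box$ and $\Diamond$ to the fundamental logic of \cite{Holliday2023}, a common weakening of intuitionistic logic and orthologic. The main theorem of \cite{Holliday2024}, Theorem 6.2, says that this logic is sound and complete for unified, additive modal frames whose openness relation $\comp$ is pseudo-reflexive and pseudo-symmetric. The proof there has three layers. A representation of lattices with negation is adapted from \cite{Holliday2023}. It is extended to $\Box$ and $\Diamond$ with two accessibility relations, by four constructions of successor states, one for each modality and one for each frame condition. Each construction is then revised so that the two relations can be merged. For later work building on these representations, see \cite{Massas2024,HollidayMassas2026}.

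We replace the two modal layers with the single definition
\[s(F,I)=(\Box^{-1}[F],\Diamond^{-1}[I])\]
of \emph{the} successor of a filter-ideal pair $(F,I)$. No intermediate theorem about two relations is needed, and there are no successors left to find. The frame conditions are read off from two one-line equivalences, (\ref{AdjBox}) and (\ref{AdjDia}) below. We also prove the non-modal part and soundness directly, so the argument imports no result from earlier papers.

The ingredients have precedents. The states and the relation $\comp$ are those of \cite{Holliday2024}, in a line going back to Plo\v{s}\v{c}ica \cite{Ploscica1995}. The pair $s(F,I)$, with the check that it is a state, occurs as a witness in the proof of \cite[Theorem~5.3]{Holliday2024}, as do states like those of our Lemma~\ref{Directed}. Computing with a Galois connection in place of nested quantifiers goes back to Birkhoff \cite{Birkhoff1940}, and it is used for frames of this kind in \cite{Conradie2019,Massas2024,HollidayMassas2026}. In particular, Conradie et al.\ \cite{Conradie2019}, who have two relations and no negation, state their frame conditions as Galois stability and verify them using images of ideals under $\Box$ and of filters under $\Diamond$. For related operators on filters and ideals, see Hartonas \cite{Hartonas2018}. What we add is that $s$ can itself be the accessibility relation for both modalities, and the shorter proof that results.

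In \S~\ref{Background}, we fix the logic (\S~\ref{Logic}), its algebras (\S~\ref{AlgSem}), and its non-modal frames (\S~\ref{RelSem}). In \S~\ref{Modalities}, we add accessibility and verify the axioms. The canonical construction occupies \S~\ref{Representation}, and the main theorem follows in \S~\ref{Completeness}. In \S~\ref{Variations}, which is not needed for that theorem, we recover the remaining representation results of \cite{Holliday2024}. Some closing comments appear in \S~\ref{Conclusion}.

\section{Background}\label{Background}

\subsection{Fundamental modal logic}\label{Logic}

Formulas are built from propositional variables and $\bot,\top$ using $\wedge,\vee,\neg,\Box,\Diamond$.

\begin{definition}[\cite{Holliday2024}, Definition 6.1]\label{LogicDef}
\emph{Fundamental modal logic} is the least reflexive and transitive relation $\vdash$ on formulas satisfying the following:
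\begin{enumerate}
\item $\bot\vdash\varphi\vdash\top$, and $\varphi_1\wedge\varphi_2\vdash\varphi_i\vdash\varphi_1\vee\varphi_2$ for $i=1,2$;
\item if $\chi\vdash\varphi$ and $\chi\vdash\psi$, then $\chi\vdash\varphi\wedge\psi$; if $\varphi\vdash\chi$ and $\psi\vdash\chi$, then $\varphi\vee\psi\vdash\chi$;
\item if $\varphi\vdash\psi$, then $\neg\psi\vdash\neg\varphi$, $\Box\varphi\vdash\Box\psi$, and $\Diamond\varphi\vdash\Diamond\psi$;
\item $\top\vdash\Box\top$, \ $\Box\varphi\wedge\Box\psi\vdash\Box(\varphi\wedge\psi)$, \ $\Diamond\bot\vdash\bot$, \ and $\Diamond(\varphi\vee\psi)\vdash\Diamond\varphi\vee\Diamond\psi$;
\item $\neg\top\vdash\bot$, \ $\Diamond\neg\varphi\vdash\neg\Box\varphi$, \ $\varphi\vdash\neg\neg\varphi$, \ and $\varphi\wedge\neg\varphi\vdash\psi$.
\end{enumerate}
\end{definition}

\subsection{Algebraic semantics}\label{AlgSem}

\begin{definition}
A \emph{modal lattice} is a bounded lattice with an antitone operation $\neg$ such that $\neg 1=0$, an operation $\Box$ preserving finite meets (including $1$), and an operation $\Diamond$ preserving finite joins (including $0$). It is \emph{fundamental} if for all $a$,
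\[\Diamond\neg a\leq\neg\Box a,\qquad a\leq\neg\neg a,\qquad a\wedge\neg a=0.\]
\end{definition}

This transcribes Definition~\ref{LogicDef}. Thus every clause of that definition holds in every fundamental modal lattice, reading $\vdash$ as $\leq$. Conversely, the formulas modulo interderivability form a fundamental modal lattice, the \emph{Lindenbaum-Tarski algebra}, in which $[\varphi]\leq[\psi]$ iff $\varphi\vdash\psi$.

\subsection{Relational semantics}\label{RelSem}

Let $\comp$ be a binary relation on a nonempty set $X$ of \emph{states}, with converse $\compflip$. For $A\subseteq X$, put
\[\neg A=\{x\mid \text{no $y\comp x$ is in $A$}\},\qquad \rej A=\{x\mid \text{no $y\compflip x$ is in $A$}\}.\]
Both operations turn unions into intersections, and $A\subseteq\neg B$ iff $B\subseteq\rej A$. As for any Galois connection, $\neg\rej$ and $\rej\neg$ are closure operators, $\neg\rej\neg=\neg$, and $\rej\neg\rej=\rej$.

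A \emph{proposition} is a set of the form $\neg B$. Equivalently, it is a fixpoint of $\neg\rej$, which is the operator called $c_\comp$ in \cite{Holliday2024}. A \emph{coproposition} is a set of the form $\rej B$, or equivalently a fixpoint of $\rej\neg$. Both classes are closed under arbitrary intersections. The propositions form a complete lattice $\lat(X,\comp)$ in which meets are intersections, $1=X$, $0=\neg X$, and
\begin{equation}\label{Join}
\textstyle\bigvee_i A_i=\neg\rej\bigcup_i A_i=\neg\bigcap_i\rej A_i .
\end{equation}

\begin{definition}[\cite{Holliday2023}]
A state $z$ \emph{pre-refines} $x$ if $w\comp z$ implies $w\comp x$ for all $w$. The relation $\comp$ is \emph{pseudo-reflexive} if whenever $y\comp x$, some $z\comp x$ pre-refines $x$. It is \emph{pseudo-symmetric} if whenever $y\comp x$, some $z\comp y$ pre-refines $x$.
\end{definition}

Note that if $z$ pre-refines $x$, then every proposition $\neg B$ containing $x$ contains $z$.

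\section{Modalities}\label{Modalities}

\begin{definition}[\cite{Holliday2024}]
Let $R$ and $Q$ be further binary relations on $X$. Then $(X,\comp,R,Q)$ is an \emph{additive modal frame} if for all $x,y,z$:
\begin{align}
&\text{if $xRy\compflip z$, then $\exists x'\comp x\ \forall x''\compflip x'\ \exists y''\colon x''Ry''\compflip z$;}\tag{M}\label{M}\\
&\text{if $xQy\comp z$, then $\exists x'\compflip x\ \forall x''\comp x'\ \exists y''\colon x''Qy''\comp z$.}\tag{A}\label{A}
\end{align}
The frame is \emph{unified} if $R=Q$, and then we write it as $(X,\comp,R)$.
\end{definition}

For any relation $S$ on $X$ and any $A\subseteq X$, let $\Box_SA=\{x\mid \forall y\,(xSy\Rightarrow y\in A)\}$. This operation preserves arbitrary intersections. Necessity is interpreted by $\Box_R$ and possibility by
\[\Diamond_QA=\{x\mid\forall x'\comp x\ \exists y',y\colon x'Qy'\comp y\in A\}=\neg\Box_Q\rej A.\]

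\begin{lemma}\label{Stable}
In an additive modal frame, $\Box_R$ sends propositions to propositions, and $\Box_Q$ sends copropositions to copropositions.
\end{lemma}

\begin{proof}
Let $A=\Box_R\neg\{z\}$. A state $w$ lies outside $A$ iff $wRy\compflip z$ for some $y$. So (\ref{M}) says that if $x\notin A$, then some $x'\comp x$ is in $\rej A$. That is, $\neg\rej A\subseteq A$, so $A$ is a proposition. Hence so is $\Box_R\neg B=\bigcap_{z\in B}\Box_R\neg\{z\}$ for any $B$. The second claim is the first with $\comp$ reversed.
\end{proof}

We can therefore define the \emph{algebra of the frame} to be $(\lat(X,\comp),\neg,\Box_R,\Diamond_Q)$. A \emph{valuation} assigns propositions to the variables, and formulas are evaluated in this algebra. The frame \emph{validates} $\varphi\vdash\psi$ if, under every valuation, the value of $\varphi$ is included in that of $\psi$.

\begin{proposition}\label{Sound}
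The algebra of a unified, additive modal frame is a modal lattice satisfying $\Diamond\neg a\leq\neg\Box a$. It is fundamental if $\comp$ is pseudo-reflexive and pseudo-symmetric.
\end{proposition}

\begin{proof}
We drop subscripts. We have seen that $\neg$ is antitone, that $\neg 1=0$, and that $\Box$ preserves meets. By Lemma~\ref{Stable}, $\rej\Diamond A=\rej\neg\Box\rej A=\Box\rej A$. So by (\ref{Join}),
\[\textstyle\Diamond\bigvee_iA_i=\neg\Box\bigcap_i\rej A_i=\neg\bigcap_i\Box\rej A_i=\neg\bigcap_i\rej\Diamond A_i=\bigvee_i\Diamond A_i.\]
From $A\subseteq\rej\neg A$ we get $\Diamond\neg A=\neg\Box\rej\neg A\subseteq\neg\Box A$.

Now let $A$ be a proposition, $x\in A$, and $y\comp x$. Pseudo-symmetry gives a $z\comp y$ in $A$, so $y\notin\neg A$. Thus $A\subseteq\neg\neg A$. Pseudo-reflexivity gives a $z\comp x$ in $A$, so $x\notin\neg A$. Thus no member of $A\cap\neg A$ has a $\comp$-predecessor, i.e., $A\cap\neg A\subseteq\neg X=0$.
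\end{proof}

\section{Representation}\label{Representation}

We write $f[D]$ and $f^{-1}[D]$ for the image and preimage of $D$ under an operation $f$, and $\up D$ and $\dn D$ for its upward and downward closures. Directed sets are nonempty. A filter is a down-directed upset, and an ideal is an up-directed downset. Neither is required to be proper. We identify a function with its graph.

\begin{theorem}\label{Rep}
Let $L$ be a modal lattice satisfying $\Diamond\neg a\leq\neg\Box a$. Define:
\begin{itemize}
\item $X$ is the set of pairs $x=(F_x,I_x)$ of a filter and an ideal of $L$ with $\neg[F_x]\subseteq I_x$;
\item $x\comp y$ iff $I_x\cap F_y=\varnothing$;
\item $s(x)=(\Box^{-1}[F_x],\Diamond^{-1}[I_x])$.
\end{itemize}
Then:
\begin{enumerate}
\item $s$ maps $X$ to $X$, and $(X,\comp,s)$ is a unified, additive modal frame;
\item $a\mapsto\widehat{a}=\{x\mid a\in F_x\}$ embeds $L$ into the algebra of this frame;
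\item $\comp$ is pseudo-symmetric if $L$ satisfies $a\leq\neg\neg a$, and pseudo-reflexive if $L$ satisfies $a\wedge\neg a=0$.
\end{enumerate}
\end{theorem}

We prepare for the proof with two lemmas, neither of which involves the modalities. The first supplies all the auxiliary states we need.

\begin{lemma}\label{Directed}
If $D\subseteq L$ is down-directed and $E\subseteq L$ is up-directed, then
\[D^+=(\up D,\dn\neg[D])\qquad\text{and}\qquad E^-=(\{1\},\dn E)\]
belong to $X$, and for all $x\in X$,
\[E^-\comp x\iff E\cap F_x=\varnothing,\qquad x\comp D^+\iff I_x\cap D=\varnothing,\]
\[D^+\comp x\iff \neg[D]\cap F_x=\varnothing.\]
\end{lemma}

\begin{proof}
Since $\neg$ is antitone, $\neg[D]$ is up-directed and $\neg[\up D]\subseteq\dn\neg[D]$, so $D^+\in X$. Since $\neg1=0\in\dn E$, we have $E^-\in X$. The equivalences hold because an upset meets a set iff it meets its downward closure, and dually for a downset.
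\end{proof}

\begin{lemma}\label{Truth}
Let $\underline{a}=\{x\mid a\in I_x\}$. Then \ $\widehat{a}=\neg\underline{a}$, \ $\underline{a}=\rej\widehat{a}$, \ and \ $\widehat{\neg a}=\neg\widehat{a}$.
\end{lemma}

\begin{proof}
If $y\comp x$, we cannot have both $a\in I_y$ and $a\in F_x$. This gives $\subseteq$ in the first two equations. Nor can we have both $a\in F_y$ and $\neg a\in F_x$, as $a\in F_y$ implies $\neg a\in I_y$. This gives $\subseteq$ in the third. For $\supseteq$, note that $\{a\}^-\in\underline{a}$ and $\{a\}^+\in\widehat{a}$, and apply Lemma~\ref{Directed}: if $a\notin F_x$, then $\{a\}^-\comp x$; if $a\notin I_x$, then $x\comp\{a\}^+$; and if $\neg a\notin F_x$, then $\{a\}^+\comp x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rep}]
(i) As $\Box$ preserves finite meets and $\Diamond$ finite joins, $s(x)$ consists of a filter and an ideal. If $\Box a\in F_x$, then $\Diamond\neg a\leq\neg\Box a\in I_x$, so $\Diamond\neg a\in I_x$. Hence $s(x)\in X$. Monotone maps preserve directedness, so Lemma~\ref{Directed} gives, for all $x,z\in X$,
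\begin{align}
z\comp s(x)&\iff \Box[I_z]\cap F_x=\varnothing\iff (\Box[I_z])^-\comp x,\label{AdjBox}\\
s(x)\comp z&\iff I_x\cap\Diamond[F_z]=\varnothing\iff x\comp(\Diamond[F_z])^+.\label{AdjDia}
\end{align}
Now (\ref{M}) holds with $x'=(\Box[I_z])^-$: if $s(x)\compflip z$, then by (\ref{AdjBox}) we have $x'\comp x$, and by (\ref{AdjBox}) again every $x''\compflip x'$ has $s(x'')\compflip z$. In the same way, (\ref{A}) holds with $x'=(\Diamond[F_z])^+$ by (\ref{AdjDia}).

(ii) The definitions of filter, ideal, and $s$ say that
\begin{align*}
\widehat{1}&=X, & \widehat{a\wedge b}&=\widehat{a}\cap\widehat{b}, & \widehat{\Box a}&=\Box_s\widehat{a},\\
\underline{0}&=X, & \underline{a\vee b}&=\underline{a}\cap\underline{b}, & \underline{\Diamond a}&=\Box_s\underline{a}.
\end{align*}
By Lemma~\ref{Truth}, each $\widehat{a}$ is a proposition and negation is preserved. By the same lemma and (\ref{Join}), applying $\neg$ to the second row yields
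\[\widehat{0}=\neg X,\qquad \widehat{a\vee b}=\neg(\rej\widehat{a}\cap\rej\widehat{b})=\widehat{a}\vee\widehat{b},\qquad\widehat{\Diamond a}=\neg\Box_s\rej\widehat{a}=\Diamond_s\widehat{a}.\]
Finally, if $\widehat{a}\subseteq\widehat{b}$, then $\{a\}^+\in\widehat{b}$, so $a\leq b$.

(iii) Suppose $y\comp x$. The state $z=(F_x)^+$ has the same filter as $x$, so it pre-refines $x$. We use the last equivalence of Lemma~\ref{Directed} twice. If $z\comp y$ fails, there is an $a\in F_x$ with $\neg a\in F_y$, so $\neg\neg a\in I_y$. Then $a\leq\neg\neg a$ would put $a$ in $I_y\cap F_x=\varnothing$. If $z\comp x$ fails, there is an $a\in F_x$ with $\neg a\in F_x$. Then $a\wedge\neg a=0$ would put $0$ in $I_y\cap F_x=\varnothing$.
\end{proof}

\section{Completeness}\label{Completeness}

Let $\mathbb{K}$ be the class of unified, additive modal frames with $\comp$ pseudo-reflexive and pseudo-symmetric. The equivalence of (i) and (ii) below is \cite[Theorem~6.2]{Holliday2024}.

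\begin{theorem}\label{Main}
For any formulas $\varphi$ and $\psi$, the following are equivalent:
\begin{enumerate}
\item $\varphi\vdash\psi$ in fundamental modal logic;
\item every frame in $\mathbb{K}$ validates $\varphi\vdash\psi$;
\item every frame in $\mathbb{K}$ whose accessibility relation is a total function validates $\varphi\vdash\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{Sound} shows that (i) implies (ii), which trivially implies (iii). Assume (iii). Applying Theorem~\ref{Rep} to the Lindenbaum-Tarski algebra gives a frame $(X,\comp,s)$ in $\mathbb{K}$. Under the valuation $p\mapsto\widehat{[p]}$, each formula $\chi$ has value $\widehat{[\chi]}$, because $a\mapsto\widehat{a}$ is a homomorphism. So $\widehat{[\varphi]}\subseteq\widehat{[\psi]}$. Since the map is an embedding, $[\varphi]\leq[\psi]$, which is (i).
\end{proof}

\section{Variations}\label{Variations}

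There are four representation theorems in \cite{Holliday2024}: for arbitrary or complete lattices, with one accessibility relation (Theorems 5.3 and 5.2) or two (Theorems 3.10 and 3.7). Each is proved separately there. We now obtain all of them from the argument of \S~\ref{Representation}. A frame is called \emph{negative} if for all $x,y,z$:
\begin{equation}
\text{if $xRy\compflip z$, then $\exists x'\comp x\ \forall x''\comp x'\ \exists y''\colon x''Qy''\comp z$.}\tag{N}\label{N}
\end{equation}

\begin{proposition}\label{Extras}
In the setting of Theorem~\ref{Rep}:
\begin{enumerate}
\item the sets $\widehat{a}$ are exactly the propositions that are compact open in the topology they generate;
\item if $L$ satisfies $\neg\Diamond a\leq\Box\neg a$, then the frame is negative;
\item if $L$ is complete, $\Box$ preserves all meets, and $\Diamond$ preserves all joins, then Theorem~\ref{Rep} and part \textnormal{(ii)} remain true when $X$ is cut down to the pairs $(\up a,\dn b)$ with $\neg a\leq b$, and the embedding is then an isomorphism.
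\end{enumerate}
\end{proposition}

\begin{proof}
(i) The sets $\widehat{a}$ are closed under finite intersections, so they form a base. Any basic open set containing $\{a\}^+$ includes $\widehat{a}$, so $\widehat{a}$ is compact. Conversely, a compact open set is a finite union $\bigcup_i\widehat{a_i}$. If it is a proposition, it equals $\bigvee_i\widehat{a_i}=\widehat{\bigvee_ia_i}$.

(ii) Suppose $z\comp s(x)$, and let $x'=(\Diamond[F_z])^+$. By (\ref{AdjDia}), every $x''\comp x'$ has $s(x'')\comp z$. If $x'\comp x$ failed, Lemma~\ref{Directed} would give an $a\in F_z$ with $\neg\Diamond a\in F_x$, hence $\Box\neg a\in F_x$. Then $\neg a\in I_z\cap F_{s(x)}$, contradicting $z\comp s(x)$.

(iii) A filter of $L$ is principal iff it is closed under all meets, and dually for ideals. So $s$ sends principal pairs to principal pairs. The other states used in the proofs were $D^+$ and $E^-$ with $D$ among $\{a\}$, $F_x$, $\Diamond[F_z]$ and $E$ among $\{a\}$, $\Box[I_z]$. Each such $D$ now has a least element and each such $E$ a greatest, so these states are principal too, and the proofs apply unchanged. For surjectivity, write $I_z=\dn b_z$. Then $\neg\{z\}=\widehat{b_z}$. Since all the filters are principal, $\neg B=\bigcap_{z\in B}\widehat{b_z}=\widehat{b}$, where $b=\bigwedge_{z\in B}b_z$.
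\end{proof}

\begin{remark}[Two relations]
The inequality $\Diamond\neg a\leq\neg\Box a$ served only to show $s(x)\in X$. The arguments for $\Box$ and (\ref{M}) used only the filter of $s(x)$, and those for $\Diamond$ and (\ref{A}) only its ideal. Hence for an \emph{arbitrary} modal lattice, Theorem~\ref{Rep} and Proposition~\ref{Extras} hold, with ``unified'' omitted, if we take $R$ and $Q$ to be the functions
\[x\mapsto(\Box^{-1}[F_x])^+\qquad\text{and}\qquad x\mapsto(\Diamond^{-1}[I_x])^-.\]
Under the hypotheses of Proposition~\ref{Extras}(iii), these too preserve principal pairs.
\end{remark}

\begin{remark}[The original relations]
In \cite{Holliday2024}, $xRy$ means $\Box^{-1}[F_x]\subseteq F_y$, and $xQy$ means $\Diamond^{-1}[I_x]\subseteq I_y$. In the unified theorems, both are replaced by their intersection. In each case our function picks out an $R$-successor with the least filter, or a $Q$-successor with the least ideal. By the definition of $\comp$, membership in a proposition persists when the filter grows, and membership in a coproposition persists when the ideal grows. So passing from our functions to these relations changes neither $\Box_R$ on propositions nor $\Box_Q$ on copropositions. The algebra of the frame depends on $R$ and $Q$ only through these two maps. So do (\ref{M}), (\ref{A}), and (\ref{N}), which mention $R$ and $Q$ only through the sets $\Box_R\neg\{z\}$ and $\Box_Q\rej\{z\}$. The four theorems therefore follow for the very frames in their statements, identifying $(\up a,\dn b)$ with $(a,b)$ in the complete case.
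\end{remark}

\section{Conclusion}\label{Conclusion}

A state that records both what it accepts and what it rejects needs only one successor: $\Box$ determines what the successor accepts, and $\Diamond$ determines what it rejects. The axiom $\Diamond\neg\varphi\vdash\neg\Box\varphi$ ensures that the two parts fit together into a state. Indeed, by Proposition~\ref{Sound} and Theorem~\ref{Rep}, a modal lattice embeds into the algebra of a unified, additive modal frame if and only if it satisfies $\Diamond\neg a\leq\neg\Box a$. The assumption $a\leq\neg\neg a$ in the unified theorems of \cite{Holliday2024} matters only for pseudo-symmetry. It would be interesting to know which extensions of fundamental modal logic correspond to simple conditions on the function $s$, and whether the functional models can always be chosen finite.

\begin{thebibliography}{10}

\bibitem{Birkhoff1940}
Birkhoff, G., ``Lattice Theory,'' American Mathematical Society, New York, 1940.

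\bibitem{Conradie2019}
Conradie, W., A.~Craig, A.~Palmigiano and N.~M. Wijnberg, \emph{Modelling informational entropy}, in: \emph{Logic, Language, Information, and Computation. WoLLIC 2019}, Lecture Notes in Computer Science \textbf{11541}, 2019, pp.~140--160, arXiv:1903.12518.

\bibitem{Hartonas2018}
Hartonas, C., \emph{Modal translation of substructural logics} (2018), arXiv:1812.06747.

\bibitem{Holliday2014}
Holliday, W.~H., \emph{Partiality and adjointness in modal logic}, in: \emph{Advances in Modal Logic, Vol.~10}, College Publications, London, 2014.

\bibitem{Holliday2023}
Holliday, W.~H., \emph{A fundamental non-classical logic}, Logics \textbf{1} (2023), pp.~36--79.

\bibitem{Holliday2024}
Holliday, W.~H., \emph{Modal logic, fundamentally}, in: \emph{Advances in Modal Logic, Vol.~15}, College Publications, London, 2024, arXiv:2403.14043.

\bibitem{HollidayMassas2026}
Holliday, W.~H. and G.~Massas, \emph{Fundamental logic through the lens of modality} (2026), arXiv:2606.29954.

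\bibitem{Massas2024}
Massas, G., \emph{Goldblatt-Thomason theorems for fundamental (modal) logic} (2024), arXiv:2406.10182.

\bibitem{Ploscica1995}
Plo\v{s}\v{c}ica, M., \emph{A natural representation of bounded lattices}, Tatra Mountains Mathematical Publications \textbf{5} (1995), pp.~75--88.

\end{thebibliography}

\end{document}
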